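# Non-crossing partitions for exceptional hereditary curves: a proof by descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeister, Burban, Neaime and Schwabe proved that the thick subcategories generated by exceptional sequences on an exceptional hereditary curve form a poset of non-crossing partitions. The core of their proof is the transitivity of a Hurwitz action. We give a short proof of both results, over any field and in all three representation types at once. It rests on a descent for exceptional bases of the Grothendieck group, driven by the semidefiniteness of the Euler form on classes of rank zero. No theory of Coxeter groups is needed. The Kussin–Meltzer transitivity theorem, an input to the earlier proof, becomes a corollary.

## 1. Introduction

Let $\mathbb X$ be an exceptional hereditary curve over an arbitrary field. Its Grothendieck group $\Gamma\cong\mathbb Z^n$ is a canonical lattice in the sense of Lenzing. Such a lattice determines a reflection group $W$, a set of reflections $T$ and a Coxeter element $c$; the definitions are in §2. In tubular type we always take the hyperbolic extension, so that our $(W,T,c)$ is the $(\widetilde W,\widetilde T,\tilde c)$ of [BBNS].

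Let $\ell$ be word length with respect to $T$. Write $u\le w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$, and put $\mathrm{NC}(W,c)=\{w:w\le c\}$. A *Hurwitz move* replaces two adjacent reflections $(s,s')$ by $(s',s'ss')$ or by $(ss's,s)$. Let $\mathrm{Ex}(\mathbb X)$ be the set of thick subcategories of $\operatorname{Coh}\mathbb X$ generated by exceptional sequences, ordered by inclusion.

**Theorem A** ([BBNS]). *For every exceptional hereditary curve $\mathbb X$, the map*
$$\mathrm{Ex}(\mathbb X)\to \mathrm{NC}(W,c),\qquad \operatorname{thick}(E_1,\dots,E_r)\mapsto s_{[E_1]}\cdots s_{[E_r]}$$
*is a well-defined isomorphism of posets.*

**Theorem B** ([BBNS]). *For every canonical lattice, $\ell(c)=n$, and any two factorizations of $c$ into $n$ elements of $T$ are related by Hurwitz moves.*

### Previous work

For hereditary algebras, the analogue of Theorem A is due to Ingalls–Thomas [IT], Igusa–Schiffler [IS] and Hubery–Krause [HK]. Weighted projective lines were treated by Baumeister, Wegener and Yahiatene [BWY1, BWY2, BW].

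The only proof of the general theorems that I know is the one in [BBNS]. It projects $W$ onto a star-shaped Coxeter group and applies theorems on reduced and non-reduced factorizations in Coxeter groups [BDSW, WY]. It then lifts the result to $W$ through a series of divisibility statements about roots. The tubular case needs separate lemmas and the Jordan form of the Coxeter element. Theorem A further uses the theorem of Kussin and Meltzer [KM] that mutations act transitively on complete exceptional sequences of sheaves.

### What is new

We replace all these ingredients by one elementary statement about lattices. Its terms are defined in §2.

**Theorem C.** *Let $\mathcal O$ be an equivalence class of exceptional bases of a canonical lattice. Suppose that every vector of rank zero occurring in $\mathcal O$ lies in one of the tube lattices $\Gamma_i$. Then $\mathcal O$ contains the standard basis.*

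*If $\gcd(e_i,f_i)=1$ for all $i$, the hypothesis always holds, so all exceptional bases are equivalent.*

The vectors here are not assumed to be real roots or classes of sheaves. To my knowledge Theorem C is new. Applied to factorizations it gives Theorem B, and applied to sheaves it gives the Kussin–Meltzer theorem.

The key step is Lemma 3. We expand the class $a$ of a point in an exceptional basis and minimize the sum of the ranks of the tails of this expansion. At a minimum, $a$ lies in the span of two adjacent basis vectors.

The proofs of Theorems B and C are self-contained. Theorem A also uses four standard facts about $\operatorname{Coh}\mathbb X$, stated in §6. They predate [BBNS] and are needed there too.

Several ideas are borrowed. Reducing to two adjacent roots that are proportional modulo $a$, and then sliding this pair along the sequence, comes from [BWY2, BBNS]. The rescaling in the proof of Theorem B is also in [BBNS]. Lowering a peak by Hurwitz moves is in the spirit of [BDSW], and descents for numerical exceptional bases on surfaces appear in [Per, Kra]. Lemma 1 is a form of Wall's parametrization of isometries [Wal].

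## 2. Canonical lattices

Fix $\varepsilon\in\{1,2\}$, an integer $t\ge0$, and integers $p_i\ge2$ and $e_i,f_i\ge1$ for $1\le i\le t$. Let $\Gamma$ be the abelian group with generators $\lambda$, $a$, $\alpha_{ij}$ ($j\in\mathbb Z/p_i$) and relations
$$\sum_j\alpha_{ij}=f_ia\qquad(1\le i\le t).$$
It is free of rank $n=2+\sum_i(p_i-1)$. The *tube lattice* $\Gamma_i=\sum_j\mathbb Z\alpha_{ij}$ satisfies $\Gamma_i\cap\mathbb Za=\mathbb Zf_ia$.

On $V=\Gamma\otimes\mathbb R$ define the linear form $\operatorname{rk}$ by $\operatorname{rk}\lambda=1$ and $\operatorname{rk}a=\operatorname{rk}\alpha_{ij}=0$. Define a bilinear form by
$$\langle x,a\rangle=-\langle a,x\rangle=\operatorname{rk}x,\qquad \langle\lambda,\lambda\rangle=1/\varepsilon,$$
$$\langle\lambda,\alpha_{ij}\rangle=f_i\mathbf 1_{j=0},\qquad \langle\alpha_{ij},\lambda\rangle=-f_i\mathbf 1_{j=1},\qquad \langle\alpha_{ij},\alpha_{ik}\rangle=\frac{f_i}{e_i}\,(\mathbf 1_{k=j}-\mathbf 1_{k=j-1}),$$
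and $\langle\Gamma_i,\Gamma_{i'}\rangle=0$ for $i\ne i'$. The *standard basis* is
$$R=(\alpha_{t,p_t-1},\dots,\alpha_{t,1},\ \dots,\ \alpha_{1,p_1-1},\dots,\alpha_{1,1},\ \lambda,\ \varepsilon\lambda+a).$$

This is the canonical lattice of [Len1]. In the notation of [BBNS], $d_i=e_if_i$, and we have divided their Gram matrix of $R$ by the constant $\kappa\varepsilon$. The lattice is domestic, tubular or wild according as
$$\delta=\varepsilon\sum_ie_if_i(1-1/p_i)-2$$
is negative, zero or positive.

Put $q(x)=\langle x,x\rangle$ and $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. The vector $a$ lies in the radical of the symmetric form $(\ ,\ )$. For $q(\beta)\neq0$, put
$$s_\beta(x)=x-\frac{(x,\beta)}{q(\beta)}\,\beta .$$

**The group.** If $\delta\neq0$, let $V'=V$. If $\delta=0$, let $V'=V\oplus\mathbb Ra'$ be the *hyperbolic extension*: the symmetric form is extended so that $(a,a')=1$. The other pairings with $a'$ will not matter.

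The group $W\subseteq O(V')$ is generated by the reflections in the members of $R$. The set $T$ consists of their $W$-conjugates, and $c$ is their product in the order of $R$.

**Exceptional bases.** A *pseudo-root* is a vector $\beta\in\Gamma$ with $q(\beta)>0$ such that $\langle\beta,\Gamma\rangle$ and $\langle\Gamma,\beta\rangle$ lie in $q(\beta)\mathbb Z$. Pseudo-roots are primitive. If $\beta$ and $\gamma$ are pseudo-roots, so is $s_\beta\gamma$, because
$$\frac{\langle s_\beta\gamma,x\rangle}{q(s_\beta\gamma)}=\frac{\langle\gamma,x\rangle}{q(\gamma)}-\frac{(\gamma,\beta)}{q(\gamma)}\cdot\frac{\langle\beta,x\rangle}{q(\beta)},$$
and likewise in the other argument.

An *exceptional basis* is a sequence of pseudo-roots $(\beta_1,\dots,\beta_n)$ with $\langle\beta_l,\beta_k\rangle=0$ for $l>k$. Its Gram matrix is triangular, so it is a basis of $V$. It is also a $\mathbb Z$-basis of $\Gamma$: if $x=\sum x_k\beta_k\in\Gamma$, then $x_n=\langle\beta_n,x\rangle/q(\beta_n)\in\mathbb Z$, and we subtract $x_n\beta_n$ and repeat. The standard basis is exceptional. Hence every element of $T$ is the reflection in a pseudo-root.

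A *mutation* replaces two adjacent members $\beta,\gamma$ by $\gamma,s_\gamma\beta$ or by $s_\beta\gamma,\beta$. It gives another exceptional basis and induces a Hurwitz move on the reflections. Two exceptional bases are *equivalent* if they are related by mutations and sign changes.

**Coordinates.** Define $y_{ij}(x)=\langle x,\alpha_{ij}\rangle/f_i$. These are pairwise distinct linear forms on $V/\mathbb Ra$. Checking on generators gives
$$\sum_jy_{ij}(x)=\operatorname{rk}x,\qquad (x,\alpha_{ij})=f_i\bigl(y_{ij}(x)-y_{i,j-1}(x)\bigr).\tag{1}$$
For $x=r\lambda+ma+\sum x_{ij}\alpha_{ij}$ we have
$$y_{ij}(x)=r\mathbf 1_{j=0}+\frac{x_{ij}-x_{i,j+1}}{e_i},$$
$$q(x)=\frac{r^2}{\varepsilon}+\sum_i\Bigl(rf_i(x_{i0}-x_{i1})+\frac{f_i}{2e_i}\sum_j(x_{ij}-x_{i,j+1})^2\Bigr).$$
Therefore
$$q(x)=\frac{r^2}{\varepsilon}+\sum_i\frac{e_if_i}{2}\Bigl(\sum_jy_{ij}(x)^2-r^2\Bigr),\qquad r=\operatorname{rk}x.\tag{2}$$

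These formulas show that a vector is determined modulo $\mathbb Ra$ by its rank and its coordinates. They also give the following positivity property.

> **(P)** If $\operatorname{rk}x=0$, then $q(x)\ge0$, with equality only for $x\in\mathbb Ra$.

## 3. Factorizations of $c$ are exceptional bases

We first pass to a non-degenerate space. This is the only place where $\delta$ plays a role.

By (P), the radical of $V$ meets $\ker(\operatorname{rk})$ in $\mathbb Ra$, so it has dimension at most two. If it contains a vector $x$ of rank one, then (1) gives $y_{ij}(x)=1/p_i$, and (2) gives $0=q(x)=-\delta/(2\varepsilon)$. So the radical is $\mathbb Ra$ when $\delta\neq0$. When $\delta=0$, the radical of $V'$ lies in $a^\perp=V$, hence in the radical of $V$, and it does not contain $a$. In all cases the radical of $V'$ has dimension at most one.

If this radical is zero, put $\widehat V=V'$. If it is $\mathbb Rb\ne0$, put $\widehat V=V'\oplus\mathbb Rb'$ and extend the symmetric form with $(b,b')=1$. Then $\widehat V$ is non-degenerate. An isometry of $\widehat V$ fixing $V'$ pointwise sends $b'$ to some $b'+zb$, and comparing norms gives $z=0$.

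Consequently, a product of reflections in vectors of $V$ is trivial on $V'$ if and only if it is trivial on $\widehat V$. We may therefore regard $W$ as a subgroup of $O(\widehat V)$.

**Lemma 1.** *Let $\beta_1,\dots,\beta_n$ be a basis of $V$ with all $q(\beta_k)\ne0$, and let $w=s_{\beta_1}\cdots s_{\beta_n}\in O(\widehat V)$. Then $(1-w)\widehat V=V$. Moreover, $w=c$ if and only if $\langle\beta_l,\beta_k\rangle=0$ for all $l>k$.*

*Proof.* Define a non-degenerate bilinear form $\chi$ on $V$ by
$$\chi(\beta_k,\beta_l)=\begin{cases}(\beta_k,\beta_l)&k<l,\\ q(\beta_k)&k=l,\\ 0&k>l.\end{cases}$$
Let $x\in\widehat V$. Applying the reflections from right to left gives $x-wx=\sum z_k\beta_k$, where
$$z_k\,q(\beta_k)=\Bigl(\beta_k,\ x-\sum_{l>k}z_l\beta_l\Bigr).$$
Equivalently,
$$\chi(u,x-wx)=(u,x)\qquad\text{for all }u\in V.$$

Every linear form on $V$ equals $(-,x)$ for some $x\in\widehat V$. Hence $(1-w)\widehat V=V$, and the identity shows that $w$ and $\chi$ determine each other. For the basis $R$ we have $w=c$ and $\chi=\langle\ ,\ \rangle$. So in general $w=c$ if and only if $\chi=\langle\ ,\ \rangle$, which is the stated vanishing. ∎

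**Corollary 2.** *We have $\ell(c)=n$. A sequence of $n$ pseudo-roots is an exceptional basis if and only if the product of its reflections is $c$.*

*Proof.* If $c=s_{\beta_1}\cdots s_{\beta_m}$, then $V=(1-c)\widehat V$ lies in the span of the $\beta_k$. So $m\geq n$, and if $m=n$ the $\beta_k$ form a basis. Now apply Lemma 1. ∎

## 4. The descent

**Lemma 3.** *Every exceptional basis is equivalent to one in which $a$ lies in the span of two adjacent members.*

*Proof.* For an exceptional basis $(\beta_1,\dots,\beta_n)$, write $a=\sum a_l\beta_l$ and put
$$v_k=\sum_{l>k}a_l\beta_l,\qquad h_k=\operatorname{rk}v_k\in\mathbb Z\qquad(0\le k\le n).$$
Thus $v_0=a$, $v_n=0$ and $h_0=h_n=0$. Exceptionality gives $\langle v_k,a-v_k\rangle=0$, that is,
$$q(v_k)=h_k.\tag{3}$$

*The $h_k$ are non-negative and not all zero.* We use induction on $k$. If $v_k=v_{k-1}$ there is nothing to prove. Otherwise $q(v_k-v_{k-1})=a_k^2q(\beta_k)>0$, and there are two cases.

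- If $h_{k-1}=0$, then $v_{k-1}\in\mathbb Ra$ by (3) and (P). So $h_k=q(v_k-v_{k-1})>0$. This case occurs at the first $k$ with $a_k\ne0$.
- If $h_{k-1}>0$, then (P) and (3) give
$$0\le q(h_kv_{k-1}-h_{k-1}v_k)=h_{k-1}h_k\,q(v_k-v_{k-1}),$$
so $h_k\ge0$.

*A minimal basis has the required property.* Choose a basis in the given class for which $\sum h_k$ is minimal. Let $k$ be the first index at which $h_k$ is maximal, so that $0<k<n$. Write $\beta=\beta_k$ and $\gamma=\beta_{k+1}$, and put
$$u=v_k-v_{k-1}\in\mathbb Z\beta,\qquad u'=v_k-v_{k+1}\in\mathbb Z\gamma,\qquad r=\operatorname{rk}u,\qquad r'=\operatorname{rk}u'.$$
Then $r>0$ and $r'\ge0$.

The two mutations of $\beta,\gamma$ leave $v_l$ unchanged for $l\neq k$. The vector $v_{k-1}-v_{k+1}=u'-u$ is congruent to $-s_\gamma u$ modulo $\mathbb R\gamma$, and to $s_\beta u'$ modulo $\mathbb R\beta$. So the two mutations replace $v_k$ by $v_{k+1}-s_\gamma u$ and by $v_{k-1}-s_\beta u'$, respectively. By minimality, both of these vectors have rank at least $h_k$. This says
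$$\frac{(u,\gamma)}{q(\gamma)}\operatorname{rk}\gamma\ \ge\ r+r',\qquad \frac{(u',\beta)}{q(\beta)}\operatorname{rk}\beta\ \ge\ r+r'.$$

In particular $u$ and $u'$ are non-zero. We may therefore replace $\beta$ and $\gamma$ by their multiples $u$ and $u'$ in these inequalities:
$$(r+r')\,q(u')\le r'\,(u,u'),\qquad (r+r')\,q(u)\le r\,(u,u').$$
Multiply the first by $r^2$ and the second by $r'^2$, add, and divide by $r+r'$. The result is
$$q(r'u-ru')\le0.$$
The vector $r'u-ru'$ is non-zero and has rank zero. By (P) it is a non-zero multiple of $a$. ∎

## 5. Proofs of Theorems C and B

Reflections in pseudo-roots of rank zero act on the coordinates as transpositions.

**Lemma 4.** *Let $\theta$ be a pseudo-root of rank zero. After a change of sign,*
$$\theta=\alpha_{i,j+1}+\dots+\alpha_{ik}+ma$$
*for some $i$, some $0\le j<k<p_i$ and some $m\in\mathbb Z$. The reflection $s_\theta$ interchanges $y_{ij}$ and $y_{ik}$ and fixes the other coordinates. If $\gcd(e_i,f_i)=1$, then $\theta\in\Gamma_i$.*

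*Proof.* The numbers $z_{ij}=e_iy_{ij}(\theta)$ are integers, not all zero, and $\sum_jz_{ij}=0$ for each $i$. Fix $i$ such that some $z_{ij}\neq0$; then at least two of them are non-zero. Let $z$ be the least non-zero $|z_{ij}|$ for this $i$. Since $\langle\theta,\alpha_{ij}\rangle=(f_i/e_i)z_{ij}$, the pseudo-root condition and (2) give
$$(f_i/e_i)\,z\ \ge\ q(\theta)\ \ge\ (f_i/e_i)\,z^2 .$$
Hence $z=1$ and equality holds throughout. So $\theta$ has exactly two non-zero coordinates. After a change of sign they are $y_{ij}(\theta)=-1/e_i$ and $y_{ik}(\theta)=1/e_i$ with $j<k$. These are the coordinates of $\alpha_{i,j+1}+\dots+\alpha_{ik}$, which proves the first claim.

By (1), $s_\theta x=x-e_i\bigl(y_{ik}(x)-y_{ij}(x)\bigr)\theta$, which proves the second.

Finally, $m=\langle\lambda,\theta\rangle\in(f_i/e_i)\mathbb Z$. If $\gcd(e_i,f_i)=1$, then $f_i\mid m$ and so $\theta\in\Gamma_i$. ∎

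The next lemma goes back to Clebsch and Hurwitz.

**Lemma 5.** *Any two shortest factorizations of a permutation $\pi$ into transpositions are related by Hurwitz moves.*

*Proof.* Fix a letter $x$ moved by $\pi$. Suppose that the leftmost factor $(x\,y)$ involving $x$ is followed by a factor $\sigma$. If $\sigma$ fixes $x$, replace the two factors by $\sigma,\ \sigma(x\,y)\sigma$. Otherwise $\sigma=(x\,z)$, with $z\ne y$ by minimality, and we replace them by $(y\,z),\ (x\,y)$.

Repeating this, we reach a factorization in which only the last factor involves $x$. That factor must be $(x\ \ \pi^{-1}x)$. Remove it and use induction. ∎

### Proof of Theorem C

The last assertion follows from the first and Lemma 4. We prove the first.

Suppose that $a$ lies in the span of two adjacent members $\beta,\gamma$ of an exceptional basis. Then $\beta$ and $\gamma$ are proportional modulo $\mathbb Ra$, so $s_\beta s_\gamma$ acts trivially on $V/\mathbb Ra$. Two mutations give
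$$(\beta,\gamma,\theta)\ \sim\ (s_\beta s_\gamma\theta,\beta,\gamma).$$
Thus we can *slide* the pair, unchanged, in either direction. The vectors it passes change only modulo $\mathbb Za$.

**Step 1: a normal form.** By Lemma 3 and sliding, $\mathcal O$ contains a basis $(\theta_1,\dots,\theta_{n-2},\beta,\gamma)$ with $a\in\mathbb Z\beta+\mathbb Z\gamma$. Then $\operatorname{rk}\theta_k=-\langle a,\theta_k\rangle=0$. By Corollary 2, the product $s_{\theta_1}\cdots s_{\theta_{n-2}}$ agrees with $c$ on $V/\mathbb Ra$. The same holds for the first $n-2$ members of $R$.

By Lemma 4, we obtain two factorizations of one permutation of the $y_{ij}$ into $n-2$ transpositions. The one coming from $R$ shows that the cycles have lengths $p_1,\dots,p_t$, so both are shortest.

By Lemmas 5 and 4, we can mutate the $\theta_k$ and change their signs until they are the vectors
$$\theta_{ij}=\alpha_{ij}-m_{ij}a\qquad(1\le j<p_i,\ m_{ij}\in\mathbb Z),$$
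in the order of $R$. Call a basis in $\mathcal O$ *normal* if it begins with such vectors and $a$ lies in the span of its last two members.

**Step 2: the last two members of a normal basis.** The lattice $\mathbb Z\beta+\mathbb Z\gamma$ contains the primitive vector $a$. The rank maps this lattice onto $\mathbb Z$, since the other basis vectors have rank zero. So it has a basis $\mu,a$ with $\operatorname{rk}\mu=1$.

Write $\beta=r\mu+xa$ and $\gamma=r'\mu+x'a$. The equation $\langle\gamma,\beta\rangle=0$ reads
$$rr'\,q(\mu)=rx'-r'x=\pm1.\tag{4}$$
In particular $q(\mu)\le1$.

By hypothesis $\theta_{ij}$ lies in a tube lattice, necessarily $\Gamma_i$, so $f_i\mid m_{ij}$. The equation $\langle\mu,\theta_{ij}\rangle=0$ gives $y_{ij}(\mu)=m_{ij}/f_i\in\mathbb Z$ for $j\neq0$. Since $\sum_jy_{ij}(\mu)=1$, also $y_{i0}(\mu)\in\mathbb Z$.

Integers with sum $1$ have an odd sum of squares. So in
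$$q(\mu)=\frac1\varepsilon+\sum_ie_if_i\cdot\frac{\sum_jy_{ij}(\mu)^2-1}{2}$$
each term of the sum over $i$ is a non-negative integer. As $q(\mu)\le1$, all these terms vanish. Hence $q(\mu)=1/\varepsilon$, and there are indices $0\le l_i<p_i$ with
$$y_{ij}(\mu)=\mathbf 1_{j=l_i}.$$

**Step 3: making all $l_i$ zero.** Suppose $l_i>0$, and put $\theta=\theta_{i,l_i}$. Slide the pair $\beta,\gamma$ until it directly follows $\theta$. Mutate twice,
$$(\theta,\beta,\gamma)\ \sim\ (s_\theta\beta,s_\theta\gamma,\theta),$$
and slide the new pair, whose span still contains $a$, back to the end.

The result is a normal basis with $s_\theta\mu$ in place of $\mu$. By Lemma 4, $l_i$ has dropped by one and the other indices are unchanged. So we may assume that all $l_i=0$. Then all $m_{ij}=0$, and $\mu\equiv\lambda$ modulo $\mathbb Za$, so we may take $\mu=\lambda$.

**Step 4: the final pair.** Put $\lambda_k=\varepsilon\lambda+ka$. By (4), $|rr'|=\varepsilon$, so $k=\varepsilon x/r$ is an integer, and $\varepsilon x'/r'=k+1$. Thus $\beta$ and $\gamma$ are proportional to $\lambda_k$ and $\lambda_{k+1}$.

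Since $s_{\lambda_k}\lambda_{k\pm1}=-\lambda_{k\mp1}$, the two mutations of this pair change $k$ by $+1$ and $-1$. We can therefore reach $k=0$. Proportional primitive vectors agree up to sign, so the basis is now $R$ up to signs. ∎

### Proof of Theorem B

Replace $a$ by $a/\varepsilon$ and $\alpha_{ij}$ by $\alpha_{ij}/(\varepsilon f_i)$, keep $\lambda$, and multiply the form by $\varepsilon$. The new vectors generate the canonical lattice with the same $p_i$ and with parameters
$$\varepsilon^{\mathrm{new}}=1,\qquad f_i^{\mathrm{new}}=1,\qquad e_i^{\mathrm{new}}=\varepsilon e_if_i .$$
The number $\delta$ is unchanged, and the members of $R$ have only been rescaled. So $(W,T,c)$ is unchanged, and we may assume that all $f_i=1$.

By Corollary 2, $\ell(c)=n$, and every factorization of $c$ into $n$ elements of $T$ comes from an exceptional basis. By Theorem C this basis is equivalent to $R$. Mutations induce Hurwitz moves, and sign changes do not affect reflections. ∎

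## 6. Proof of Theorem A

The category $\operatorname{Coh}\mathbb X$ is hereditary and Ext-finite. A sheaf $E$ is *exceptional* if $\operatorname{End}E$ is a division algebra and $\operatorname{Ext}^1(E,E)=0$. A sequence $(E_1,\dots,E_r)$ of exceptional sheaves is *exceptional* if $\operatorname{Hom}(E_l,E_k)=\operatorname{Ext}^1(E_l,E_k)=0$ for $l>k$. It is *complete* if $r=n$, and *full* if it generates $\operatorname{Coh}\mathbb X$ as a thick subcategory. We allow the empty sequence.

We use the following standard facts.

**(F1) The Grothendieck group** ([Len1, Len2, Kus]; for curves given by sheaves of orders, see also [Bur, Theorem 3.12] and its proof). The group $K_0(\mathbb X)$ is a canonical lattice, the Euler form is a positive multiple of $\langle\ ,\ \rangle$, and $\operatorname{rk}$ is the rank of sheaves. The basis $R$ consists of the classes of a full exceptional sequence $\mathcal R$. An indecomposable sheaf of rank zero has finite length and is supported at one point. The simple sheaves at the $i$-th weighted point have the classes $\alpha_{ij}$. All other simple sheaves have classes in $\mathbb Z_{>0}\,a$.

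**(F2) Mutations and orthogonals** ([Bon], with [Brü] for the passage from the derived category). Two adjacent members $E,F$ of an exceptional sequence can be replaced by $F,E'$ or by $F',E$, where $[E']=\pm s_{[F]}[E]$ and $[F']=\pm s_{[E]}[F]$. The new sequence is exceptional and generates the same thick subcategory. If a concatenation $(B,G)$ is a full exceptional sequence, then
$$\operatorname{thick}(B)=\{X:\operatorname{Hom}(G_k,X)=\operatorname{Ext}^1(G_k,X)=0\text{ for all }k\}.$$

**(F3) Uniqueness** ([Len3, §5]). Exceptional sheaves with the same class are isomorphic.

**(F4) Completion** ([KM, Lemma 3.5]). Every exceptional sequence $(A,G)$ extends to a complete one of the form $(A,H,G)$.

The class of an exceptional sheaf $E$ is a pseudo-root, because the Hom and Ext spaces to and from $E$ are vector spaces over $\operatorname{End}E$.

Moreover, $E$ is determined by $s_{[E]}$. Indeed, $s_{[E]}=s_{[F]}$ gives $[E]=\pm[F]$ by primitivity. By (F1) the non-zero sheaf $E\oplus F$ has non-zero class. So the sign is $+$, and (F3) applies.

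**Proposition 6.** *Every complete exceptional sequence can be mutated to $\mathcal R$, and is therefore full. The map $(E_k)\mapsto(s_{[E_k]})$ is a bijection from complete exceptional sequences, up to isomorphism, to factorizations of $c$ into $n$ elements of $T$.*

*Proof.* The classes of a complete exceptional sequence form an exceptional basis. By (F2), every vector occurring in its equivalence class is $\pm[E]$ for an exceptional sheaf $E$. If $\operatorname{rk}E=0$, then $E$ is supported at one point. This point is weighted, since $q([E])>0=q(a)$. So $[E]$ lies in a tube lattice.

Theorem C now applies. The sequence can be mutated to one whose classes are those of $R$ up to sign, and this sequence must be $\mathcal R$. In particular, the reflections of the original sequence lie in $T$ and have product $c$.

The map is injective because $s_{[E]}$ determines $E$. It is surjective by Theorem B and (F2). ∎

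The first assertion is the Kussin–Meltzer theorem. It also shows that any complete exceptional sequence, used in place of $\mathcal R$, defines the same $(W,T,c)$.

*Proof of Theorem A.* For an exceptional sequence $A$ of length $|A|$, let $w_A$ be the product of its reflections. By (F4) and Proposition 6, these reflections form an initial segment of a shortest factorization of $c$. Hence $\ell(w_A)=|A|$ and $w_A\le c$.

Conversely, every $w\le c$ is the product of an initial segment of a shortest factorization of $c$. By Proposition 6, $w=w_A$ for some $A$.

It remains to show, for exceptional sequences $A$ and $B$, that
$$\operatorname{thick}(A)\subseteq\operatorname{thick}(B)\iff w_A\le w_B .\tag{5}$$
This implies that the map in Theorem A is well defined and injective, and that it preserves the order in both directions.

Extend $B$ to a complete sequence $(B,G)$. By Proposition 6 this sequence is full, and $c=w_Bw_G$. Each of the following statements is equivalent to the preceding one.

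1. $\operatorname{thick}(A)\subseteq\operatorname{thick}(B)$.
2. The sequence $(A,G)$ is exceptional (by (F2)).
3. There is a complete exceptional sequence $(A,H,G)$ (by (F4)).
4. $c=w_A\,w\,w_G$, where $w$ is a product of $|B|-|A|\ge0$ elements of $T$ (by Proposition 6, and because $s_{[E]}$ determines $E$).
5. $w_A^{-1}w_B$ is a product of $\ell(w_B)-\ell(w_A)\ge0$ elements of $T$ (because $c=w_Bw_G$).

The last statement says that $w_A\le w_B$. This proves (5). ∎
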